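\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sinf}{\mathbb{S}_{\infty}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\score}{sc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The exceptional sets of Bayesian consistency]{The Exceptional Sets of Bayesian Consistency, Classical and Effective}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We identify the exceptional sets in Doob's Consistency Theorem. For any prior of full support on a Polish space, the sets of inconsistent parameters of continuous identifiable i.i.d.\ models are exactly the null $G_{\delta\sigma}$ sets. For computable priors and models on computably compact spaces, they are exactly the Schnorr null $\Sigma^0_3$ sets. We then fix the model and vary the prior. In Freedman's model of all distributions on the natural numbers, the families of tail orders on which a prior of full support is consistent are exactly the coanalytic families which include all sufficiently thin tails. Consistency at every parameter turns out to be a $\Pi^1_1$-complete property of the prior, and so has no Borel criterion. For real-valued observations, the possible sets of consistent continuous distributions are exactly the $F_{\sigma\delta}$ sets.
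\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Bayes' rule is \emph{consistent} at a parameter if, when the data are generated from that parameter, the posterior almost surely converges to it. Doob \cite{Doob} proved that the parameters at which this fails form a set of prior probability zero. Freedman began his study of the subject by observing that, when the parameter is fixed but unknown, ``it is important to know for which null set the method fails'' \cite{F63}, and Diaconis and Freedman returned to the question in \cite[p.~4]{DF86}.

The general answers available so far are one-sided. There are sufficient conditions for consistency, such as Schwartz's Kullback--Leibler condition \cite{Schwartz} and Freedman's tail-freeness \cite{F63}. And there are examples of inconsistency \cite{F63,FD83,DF86}, which can even be topologically generic \cite{F65}. Computability theory has contributed on both sides. Takahashi \cite{Takahashi} obtained consistency at Martin-L\"of random parameters. Huttegger, Walsh, and Zaffora Blando \cite{HWZ} obtained it at Schnorr random parameters, and they effectivized Freedman's genericity theorem.

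In this paper we give conditions on a set of parameters which are both necessary and sufficient for it to be the exceptional set. We first describe the setup, which is that of \cite{HWZ} with independent and identically distributed observations.

\emph{Parameter space and prior}. The parameter space $\Omega$ is Polish, and the prior $p$ is a Borel probability measure on it. The prior has \emph{full support} if it charges every non-empty open set.

\emph{Models}. Let $\Sinf$ be the simplex of probability distributions on $\N$, with the $\ell^1$ distance $\|\theta-\theta'\|$. This distance induces the topology of coordinatewise convergence. A \emph{model} on $\Omega$ is a topological embedding $\theta\mapsto P_\theta$ of $\Omega$ into $\Sinf$. Thus our models are continuous and identifiable, and the parameter can be recovered from relative frequencies. \emph{Freedman's model} is the identity map on $\Omega=\Sinf$.

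\emph{Samples and likelihood}. A sample is an element $x$ of $\N^{\N}$, and $x_n$ is the string of its first $n$ entries. We also write $P_\theta$ for the product measure on samples, and $\E_\theta$ for its expectation. The likelihood of a string $\sigma$ is $P_\theta(\sigma)=\prod_i P_\theta(\sigma(i))$.

\emph{Posterior}. The marginal probability of $\sigma$ is $\mu(\sigma)=\int P_\theta(\sigma)\,dp(\theta)$. The posterior is $p(A\mid\sigma)=\mu(\sigma)^{-1}\int_A P_\theta(\sigma)\,dp(\theta)$, and it is the zero measure if $\mu(\sigma)=0$.

\begin{defn}[Consistency]\label{defn:con}
The parameter $\theta$ is \emph{consistent} if, for $P_\theta$-almost every $x$, one has $p(U\mid x_n)\to1$ for every open $U$ containing $\theta$. We write $\Inc(p)$ for the set of inconsistent parameters.\footnote{This is the traditional notion. A parameter which is inconsistent in this sense is neither classically nor computably consistent in the sense of \cite[Definition 1.8]{HWZ}.}
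\end{defn}

Let $\KL(\theta,\theta')=\sum_i P_\theta(i)\log\big(P_\theta(i)/P_{\theta'}(i)\big)$. We say that $\theta$ is in the \emph{Kullback--Leibler support} if $p\{\theta':\KL(\theta,\theta')<\epsilon\}>0$ for all $\epsilon>0$. We use two classical results (see \cite[Chapter 6]{GV}). Doob's Theorem says that $\Inc(p)$ is $p$-null in every model. Schwartz's Theorem says that every parameter in the Kullback--Leibler support is consistent.

The first of our two principal results is an exact converse to Doob's Theorem.

\begin{thm}[The exceptional sets in Doob's Theorem]\label{thm:doob}
Let $p$ be a prior on a Polish space $\Omega$. The following are equivalent for $N\subseteq\Omega$:
\begin{enumerate}[leftmargin=*]
\item There is a model on $\Omega$ in which $\Inc(p)=N$.
\item The set $N$ is a $p$-null $G_{\delta\sigma}$ set which contains the complement of the support of $p$.
\end{enumerate}
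The model in (1) can be chosen so that every $P_\theta$ is strictly positive, every $\theta\notin N$ is in the Kullback--Leibler support, and every $\theta\in N$ has a neighborhood $U$ with $\liminf_n p(U\mid x_n)=0$ almost surely.
\end{thm}

For instance, with the uniform prior on $[0,1]$, there is a model in which Bayes' rule fails exactly at the rationals, one in which it fails exactly at the Liouville numbers, and one in which it succeeds exactly at the normal numbers.

The theorem has an equally exact effective form. For computable Polish spaces and measures we follow \cite{HR,HWZ}. A model is \emph{computable} if $\theta\mapsto P_\theta$ is computable continuous. A set is \emph{Schnorr null} if it is contained in $\bigcap_m O_m$, where the $O_m$ are uniformly c.e.\ open and $p(O_m)\le2^{-m}$ is uniformly computable. The symbols $\Sigma^0_3$, $\Sigma^1_1$, and $\Pi^1_1$ always denote the effective classes.

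\begin{thm}[The effective exceptional sets]\label{thm:effdoob}
Let $p$ be a computable prior of full support on a computably compact computable Polish space $\Omega$. A set $N\subseteq\Omega$ is equal to $\Inc(p)$ in some computable model iff $N$ is $\Sigma^0_3$ and Schnorr null.
\end{thm}

In \cite[Theorem 1.13]{HWZ}, a parameter which is not Schnorr random is made inconsistent by assigning it the zero measure as its likelihood, and the authors leave open whether this can be achieved in any other way. In the setting of Theorem~\ref{thm:effdoob}, it can be achieved with a continuous and strictly positive i.i.d.\ likelihood, while prescribing the entire exceptional set.

These theorems fix the prior and vary the model. Freedman's work does the opposite, and we now turn to priors of full support in his model. Here the picture is different, and it is governed by tails.

\begin{defn}[Tail orders]
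For non-negative sequences $u,v$, write $u=O(v)$ if there is $B$ with $u(i)\le Bv(i)$ for all $i$. They have the same \emph{tail order}, written $u\asymp v$, if $u=O(v)$ and $v=O(u)$. For a strictly positive sequence $h$, let $T_h=\{\theta\in\Sinf:\theta=O(h)\}$. A parameter $\theta$ of Freedman's model is \emph{robustly consistent} if every $\theta'\asymp\theta$ is consistent.
\end{defn}

It is classical that finitely supported parameters are consistent for every prior of full support \cite{F63}. Somewhat more is forced, and we can say exactly how much.

\begin{thm}[Thin tails]\label{thm:thin}
In Freedman's model:
\begin{enumerate}[leftmargin=*]
\item For every prior $p$ of full support there is $h$ such that all of $T_h$ is consistent.
\item For every $h$ there is a prior $p$ of full support such that all of $\Sinf\setminus T_h$ is inconsistent.
\end{enumerate}
Both statements remain true when $p$ and $h$ are required to be computable.
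\end{thm}

\begin{cor}\label{cor:high}
A parameter $\theta$ of Freedman's model is consistent for all computable priors of full support iff $\theta=O(h)$ for all computable strictly positive $h$. An oracle computes such a parameter with infinite support iff it is high.
\end{cor}

Our second principal result describes all the ways in which consistency can depend on the tail order.

\begin{thm}[The exceptional tail orders in Freedman's model]\label{thm:tails}
The following are equivalent for $C\subseteq\Sinf$:
\begin{enumerate}[leftmargin=*]
\item There is a prior of full support whose set of robustly consistent parameters is~$C$.
\item The set $C$ is coanalytic, is invariant under $\asymp$, and contains some $T_h$.
\end{enumerate}
The prior can be taken to be computable iff, in addition, $C$ is $\Pi^1_1$ and $h$ can be taken to be computable.
\end{thm}

Thus one computable prior is robustly consistent exactly at the distributions of finite entropy. Another is robustly consistent exactly at those which either have infinite entropy or are $O(2^{-i})$. The construction also shows why sufficient conditions such as tail-freeness have no simple converse.

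\begin{cor}[No Borel criterion for consistency]\label{cor:complete}
In Freedman's model, the set of priors which are consistent at every parameter is complete coanalytic. The set of indices of computable priors with this property is $\Pi^1_1$-complete.
\end{cor}

Theorem~\ref{thm:tails} concerns robust consistency. We do not have a description of the sets $\Inc(p)$ themselves for priors of full support on $\Sinf$. They obey further constraints: by Proposition~\ref{prop:segment}, each of them is a union of line segments.

These constraints come from ties in the data, and they disappear for continuous observations. Let the parameter space be the space $\mathcal{P}(\R)$ of all distributions on the line with the weak topology, and let the observations be i.i.d.\ from the parameter. Now a version of the posterior has to be specified. Let $\R^{(n)}$ be the set of $n$-tuples with distinct entries. Call a prior \emph{regular} if, for each $n$, the marginal law of the first $n$ observations charges every non-empty open subset of $\R^{(n)}$, and the posterior has a version which is weakly continuous on $\R^{(n)}$. This version is unique on $\R^{(n)}$, and we use it to define consistency at continuous (that is, atomless) distributions. Dirichlet processes whose base measure has full support are regular.

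\begin{thm}[Real-valued observations]\label{thm:real}
A set $C$ of continuous distributions on $\R$ is the set of consistent continuous distributions of some regular prior of full support iff $C$ is $F_{\sigma\delta}$ in the space of continuous distributions.
\end{thm}

Theorem~\ref{thm:doob} belongs to a family of results which begins with Zahorski's theorem that the non-differentiability sets of Lipschitz functions on the line are the null $G_{\delta\sigma}$ sets \cite{Zahorski}. Its closest relative known to us is due to Lecomte and Zelen\'y \cite{LZ}. They prove that every null $G_{\delta\sigma}$ subset of Cantor space is the divergence set of a martingale, and they deduce that the everywhere convergent martingales form a $\Pi^1_1$-complete set. Their sets consist of paths of a freely chosen martingale. Ours consist of parameters, each of which generates a random i.i.d.\ sample, and we do not use their construction.

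The idea of letting rare outcomes eliminate the parameters near the truth goes back to Freedman \cite{F63,F65}, and Theorem~\ref{thm:thin}(2) sharpens his examples. Theorem~\ref{thm:thin}(1) rests on a uniform estimate of the kind proved by Diaconis and Freedman \cite{DF90}. The necessity half of Theorem~\ref{thm:effdoob} is a uniform variant of \cite[Theorem 1.9, Proposition 1.11]{HWZ}, and we take from that paper the use of Doob's Maximal Inequality. Particular discrete priors which are inconsistent at continuous distributions are studied in \cite{DLP,Linero}. What has to be added to all of these examples is control at every parameter, so that inconsistency occurs on the given set and nowhere else.

The plan is as follows. In \S\ref{sec:gds} we prove the necessity halves of Theorems~\ref{thm:doob}--\ref{thm:effdoob} and put $G_{\delta\sigma}$ sets into a normal form. In \S\ref{sec:doob} we construct the models. In \S\ref{sec:thin} we find the constraints on consistency in Freedman's model. In \S\ref{sec:procedures} we build priors whose posteriors carry out prescribed decision procedures, and in \S\ref{sec:tails} we use them to prove Theorem~\ref{thm:tails} and Corollary~\ref{cor:complete}. Theorem~\ref{thm:real} is proved in \S\ref{sec:real}.

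\section{\texorpdfstring{$G_{\delta\sigma}$}{G-delta-sigma} sets and inconsistency}\label{sec:gds}

Fix a compatible metric $d\le1$ on $\Omega$. In the effective setting we use the given metric, truncated at $1$. Define
\[
\Delta(\theta,\sigma)=1-\int\big(1-d(\theta,\theta')\big)\,dp(\theta'\mid\sigma),\qquad
F_{m,m'}(\theta)=\E_\theta\max_{m\le n\le m'}\Delta(\theta,x_n).
\]
When $\mu(\sigma)>0$, the number $\Delta(\theta,\sigma)$ is the posterior mean distance from $\theta$. Otherwise it is $1$. So $\theta$ is consistent iff $\Delta(\theta,x_n)\to0$ almost surely. By monotone and dominated convergence, this happens iff
\begin{equation}\label{eqn:pi03}
\forall j\ \exists m\ \forall m'\ge m\quad F_{m,m'}(\theta)\le2^{-j}.
\end{equation}

\begin{prop}[The complexity of the exceptional set]\label{prop:necessary}
In any model, $\Inc(p)$ is $G_{\delta\sigma}$. If $\Omega$, $p$, and the model are computable and $p$ has full support, then $\Inc(p)$ is $\Sigma^0_3$ and Schnorr null.
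\end{prop}

\begin{proof}
Write $F_{m,m'}(\theta)$ as a sum over the strings $\sigma$ of length $m'$. Each term is continuous in $\theta$ and is at most $P_\theta(\sigma)$, and these continuous bounds sum to $1$. Hence $F_{m,m'}$ is continuous, and the first claim follows from (\ref{eqn:pi03}).

In the effective case, full support gives $\mu(\sigma)>0$ whenever $P_\theta(\sigma)>0$. To approximate a term, we wait until either $P_\theta(\sigma)$ is seen to be small, so that the term is small, or it is seen to be positive, so that the posteriors in the term can be computed. The remainder of the sum is controlled by $\sum_\sigma P_\theta(\sigma)=1$. Hence the $F_{m,m'}$ are uniformly computable continuous, their integrals are uniformly computable, and $\Inc(p)$ is $\Sigma^0_3$.

Let $\delta_m=\int F_{m,m}\,dp$. By Doob's Theorem, $\delta_m\to0$. Under the joint law of $(\theta,x)$, the triangle inequality gives, almost surely for $n\ge m$,
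\[
\Delta(\theta,x_n)\le\Delta(\theta,x_m)+\int\Delta(\theta',x_m)\,dp(\theta'\mid x_n).
\]
The last term is the conditional expectation of $\Delta(\theta,x_m)$ given $x_n$. So Doob's Maximal Inequality in $L_2$ gives $\int F_{m,m'}\,dp\le\delta_m+2\sqrt{\delta_m}$ for all $m'\ge m$. Compute an increasing sequence $m_j$ along which this bound is below $2^{-j}$, and put $G=\sum_jF_{m_j,m_{j+1}}$. Then $G$ is lower semi-computable and has a computable integral, which is at most $2$. If $G(\theta)<\infty$, then $\theta$ is consistent.

For such a function one can compute reals $r_m\ge2^{m+1}$ such that the c.e.\ opens $\{G>r_m\}$ have uniformly computable measure (\cite{Miyabe}, \cite[Proposition 2.8]{HWZ}). By Markov's inequality, these witness that $\Inc(p)$ is Schnorr null.
\end{proof}

Parameters outside the support of $p$ are inconsistent. Together with Doob's Theorem, this proves necessity in Theorems~\ref{thm:doob} and~\ref{thm:effdoob}.

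For the other direction we need a convenient presentation of $G_{\delta\sigma}$ sets. The first one is a variant of the Hahn--Sierpi\'nski description of convergence sets (see \cite[\S23]{Kechris}).

\begin{prop}[Presentation by types]\label{prop:types}
Let $N$ be a $G_{\delta\sigma}$ subset of a metric space. There are Lipschitz functions $f_k$ with values in $[0,1]$, and natural numbers $j(k)$ called \emph{types}, for $k\ge1$, such that:
\begin{enumerate}[leftmargin=*]
\item For all $\theta$ and $j$, either $f_k(\theta)=1$ for infinitely many $k$ of type $j$, or $f_k(\theta)=0$ for all but finitely many $k$ of type $j$.
\item One has $\theta\in N$ iff the first alternative holds for some $j$.
\end{enumerate}
If $N$ is $p$-null and positive numbers $\eta_k$ are given, we can also arrange that $p(f_k>0)\le\eta_k$. If the space, $p$, and $(\eta_k)$ are computable and $N$ is $\Sigma^0_3$ and Schnorr null, then $f_k$ and $j(k)$ can be taken to be uniformly computable.
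\end{prop}

\begin{proof}
Write an open set $U$ as $\{g>0\}$, with $g$ Lipschitz and $[0,1]$-valued. Given $2=t_0>t_1=1>t_2>\cdots$ tending to $0$, let $\chi_s$ be the piecewise linear function which is $1$ on $[t_{s+2},t_{s+1}]$ and vanishes outside $(t_{s+3},t_s)$. Call the functions $\chi_s\circ g$ \emph{rings} of $U$. They vanish outside $U$. At each point of $U$, only finitely many of them are non-zero, and at least one equals $1$.

Write $N=\bigcup_j\bigcap_mU_{j,m}$, with $U_{j,m}$ open and decreasing in $m$. Let $e_{j,m,r}$, for $r\in\N$, be rings of $U_{j,m}$. For each $(j,m,r)$ choose an open $O\supseteq N$ and rings $\rho_{j,m,r,s}$ of $O$. Number the quadruples $(j,m,r,s)$ computably by the integers $k\ge1$, and put $f_k=e_{j,m,r}\cdot\rho_{j,m,r,s}$ and $j(k)=j$. The first alternative in (1) holds if $\theta\in\bigcap_mU_{j,m}$, and the second holds otherwise. This gives (1) and (2).

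If $N$ is null, choose $p(O)$ below the two values of $\eta_k$ which belong to $s=0,1$. For $s\ge2$, choose $t_s$ so that $p(0<g<t_s)$ is below the corresponding $\eta_k$.

In the effective case, every c.e.\ open is uniformly of the form $\{g>0\}$ with $g$ computable and Lipschitz. We take $O$ from the Schnorr test. Since $p(O)$ is computable, we can find $t_s$ by searching for a rational with $p(g>t_s)>p(O)-\eta_k$.
\end{proof}

In the second presentation, one should picture $a_{k,l}(\theta)>0$ as saying that $\theta$ covers the interval from $l$ to $k$.

\begin{prop}[Presentation by intervals]\label{prop:intervals}
Let $N$ be a $p$-null $G_{\delta\sigma}$ set, and let $\eta_k>0$. There are continuous $a_{k,l}:\Omega\to[0,1]$, for $0\le l<k$, such that:
\begin{enumerate}[leftmargin=*]
\item $p(a_{k,l}>0)\le\eta_k$.
\item If $\theta\in N$, there is $l$ such that $a_{k,l}(\theta)=1$ for infinitely many $k$.
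\item If $\theta\notin N$, there are infinitely many $q$ such that $a_{k,l}(\theta)=0$ whenever $l<q<k$.
\end{enumerate}
Under the effective hypotheses of Proposition~\ref{prop:types}, the $a_{k,l}$ are uniformly computable.
\end{prop}

\begin{proof}
Let $f_k^-=\max(0,2f_k-1)$ and $f_k^+=\min(1,2f_k)$, so that $f_k^+=1$ wherever $f_k^->0$. Put
\[
a_{k,l}=f_k^-\cdot\prod_{l<i<k,\ j(i)<j(k)}(1-f_i^+).
\]
Then (1) is immediate. For (2), let $j$ be the least type for which the first alternative of Proposition~\ref{prop:types}(1) holds at $\theta$. Take $l$ above all $i$ with $j(i)<j$ and $f_i(\theta)>0$. Then $a_{k,l}(\theta)=1$ for every $k>l$ of type $j$ with $f_k(\theta)=1$.

For (3), call $k$ active if $f_k^-(\theta)>0$. If finitely many $k$ are active, then every large $q$ works. Otherwise, for large $J$, let $q$ be the last active index of type at most $J$. These $q$ are unbounded as $J$ grows. If $l<q<k$ and $k$ is active, then $j(q)\le J<j(k)$, and so $a_{k,l}(\theta)$ contains the factor $1-f_q^+(\theta)=0$.
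\end{proof}

\section{Proof of Theorems~\ref{thm:doob} and~\ref{thm:effdoob}}\label{sec:doob}

Let $N$ be a $p$-null $G_{\delta\sigma}$ set. We construct a strictly positive model in which each point of $\operatorname{supp}(p)\setminus N$ is in the Kullback--Leibler support, and each point of $N$ has a neighborhood as in Theorem~\ref{thm:doob}. We may assume that $\Omega$ is compact. For, $\Omega$ is a $G_\delta$ subset of a compact metric space, the set $N$ is still null and $G_{\delta\sigma}$ there, and restricting a model to $\Omega$ does not change its posteriors.

The model will have a rare outcome $(k,l)$ for each $a_{k,l}$, and its probability takes three orders of magnitude. Where $a_{k,l}=1$, it is large enough for the outcome to be seen early. On a closed set $H_l$ disjoint from $N$, it has at least an intermediate size, so that the outcome is only weak evidence against $H_l$. Elsewhere it is so small that one occurrence is overwhelming evidence.

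\emph{The model}. Put $\epsilon_k=2^{-k-4}$ and $\eta_k=\exp(-\epsilon_k^{-2})$, so that $\eta_k\le\epsilon_k^3$. Take $a_{k,l}$ from Proposition~\ref{prop:intervals}. Let $z_0,z_1,\ldots$ be dense in $\Omega$, and let $O_m\supseteq N$ be decreasing open sets with $p(O_m)\le2^{-m}$. We will choose $1=m(0)<m(1)<\cdots$ and put $H_l=\Omega\setminus O_{m(l)}$. Let $g_l\ge0$ be continuous with zero set $H_l$, and let $b_{k,l}=\max(0,1-kg_l)$.

The outcomes are the numbers $i\in\N$, the pairs $(k,l)$ with $0\le l<k$, and one further symbol $*$. We identify this countable set with $\N$. Define
\begin{equation}\label{eqn:model}
P_\theta(i)=2^{-i-3}\big(1+d(\theta,z_i)\big),\qquad
P_\theta(k,l)=\epsilon_k\,a_{k,l}(\theta)+\epsilon_k^3\,b_{k,l}(\theta)+\eta_k,
\end{equation}
and give the remaining mass to $*$. The first family has mass at most $1/2$, and the second has mass at most $\sum_k3k\epsilon_k=3/8$. So $P_\theta(*)\ge1/8$. All coordinates are continuous and strictly positive, and the first family separates points. As $\Omega$ is compact, this is a model.

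It remains to choose the $m(q)$. Let $\varphi(s,t)=s\log(s/t)-s+t$. Then $\KL(\theta,\theta')$ is the sum of $\varphi(P_\theta(y),P_{\theta'}(y))$ over all outcomes $y$, and for $s,t\in(0,1]$ we have
\begin{equation}\label{eqn:phi}
0\le\varphi(s,t)\le(s-t)^2/t,\qquad\varphi(s,t)\le s\log(1/t)+t.
\end{equation}
Suppose that $q\ge1$ and that $m(l)$ has been chosen for $l<q$. This determines
\[
Q_q(\theta,\theta')=\sum_{l<k\le q}\varphi\big(P_\theta(k,l),P_{\theta'}(k,l)\big),
\]
a continuous function which vanishes on the diagonal. Choose $0<r_q\le2^{-q}$ such that $Q_q\le2^{-q}$ whenever $d(\theta,\theta')<r_q$. By compactness, the measures of the balls $B(\theta,r_q)$ with $\theta\in\operatorname{supp}(p)$ have a positive lower bound. Choose $m(q)>m(q-1)$ with $2^{-m(q)}$ below this bound. Then
\begin{equation}\label{eqn:positive}
p\big(H_q\cap B(\theta,r_q)\big)>0\quad\text{for all }\theta\in\operatorname{supp}(p).
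\end{equation}
We also put $Q_0=0$.

\begin{prop}[The basic estimate]\label{prop:basic}
There are numbers $\gamma_q\to0$ and a continuous $Q_*:\Omega^2\to\R$ vanishing on the diagonal with the following property. If $\theta'\in H_q$, and $a_{k,l}(\theta)=0$ whenever $l<q<k$, then
\[
\KL(\theta,\theta')\le Q_*(\theta,\theta')+Q_q(\theta,\theta')+\gamma_q.
\]
\end{prop}

\begin{proof}
Let $Q_*$ be the contribution of the outcomes $i$ and $*$. Its series converges uniformly by the first bound in (\ref{eqn:phi}). Now let $k>q$, and put $s=P_\theta(k,l)$ and $t=P_{\theta'}(k,l)$. Both are at most $3\epsilon_k$. We use the second bound in (\ref{eqn:phi}).
\begin{itemize}[leftmargin=*]
\item If $l\ge q$, then $\theta'\in H_l$ and so $t\ge\epsilon_k^3$. Hence $\varphi(s,t)\le9\epsilon_k\log(1/\epsilon_k)+3\epsilon_k$.
\item If $l<q$, then $s\le2\epsilon_k^3$, while $t\ge\eta_k$. Hence $\varphi(s,t)\le2\epsilon_k+3\epsilon_k$.
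\end{itemize}
So we may take $\gamma_q=\sum_{k>q}12k\epsilon_k\log(1/\epsilon_k)$.
\end{proof}

\emph{Consistency off $N$}. Let $\theta\in\operatorname{supp}(p)\setminus N$, and let $q$ tend to infinity through the values given by Proposition~\ref{prop:intervals}(3). By Proposition~\ref{prop:basic}, the supremum of $\KL(\theta,\cdot)$ on $H_q\cap B(\theta,r_q)$ tends to $0$. By (\ref{eqn:positive}), $\theta$ is in the Kullback--Leibler support. By Schwartz's Theorem it is consistent.

\emph{Inconsistency on $N$}. Let $\theta\in N$. We first bound the denominator of the posterior from below. For $q=0$ the hypothesis on $\theta$ in Proposition~\ref{prop:basic} is vacuous, so $\KL(\theta,\cdot)$ is bounded on $H_0$ by some constant $B$. Let $\nu$ be $p$ conditioned on $H_0$, and recall that $p(H_0)\ge1/2$. By Jensen's inequality,
\[
\log\frac{\mu(x_n)}{P_\theta(x_n)}\ge-\log2+\sum_{i<n}\int\log\frac{P_{\theta'}(x(i))}{P_\theta(x(i))}\,d\nu(\theta').
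\]
Under $P_\theta$ the summands are i.i.d.\ with mean in $[-B,0]$. By the Strong Law of Large Numbers, almost surely
\begin{equation}\label{eqn:denominator}
\mu(x_n)\ge e^{-(B+1)n}P_\theta(x_n)\quad\text{for all large }n.
\end{equation}

Take $l$ as in Proposition~\ref{prop:intervals}(2). Since $\theta\notin H_l$, the set $U=\{g_l>g_l(\theta)/2\}$ is an open neighborhood of $\theta$. For all large $k$, the function $b_{k,l}$ vanishes on $U$. Let $k$ range over the infinitely many such values with $a_{k,l}(\theta)=1$. Put $n_k=k/\epsilon_k$, and let $E_k$ be the event that $(k,l)$ occurs among the first $n_k$ observations. Then $P_\theta(E_k)\ge1-e^{-k}$. On the other hand, $P_{\theta'}(E_k)\le n_k\eta_k$ for each $\theta'\in U$ with $a_{k,l}(\theta')=0$. So Proposition~\ref{prop:intervals}(1) gives
\[
\E_\theta\Big[I_{E_k}\int_U\frac{P_{\theta'}(x_{n_k})}{P_\theta(x_{n_k})}\,dp(\theta')\Big]=\int_UP_{\theta'}(E_k)\,dp(\theta')\le(1+n_k)\eta_k.
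\]
The numbers $e^{-k}$ and $(1+n_k)\sqrt{\eta_k}$ are summable. By Markov's inequality and Borel--Cantelli, almost surely the inner integral is at most $\sqrt{\eta_k}$ for all large $k$ in our range. With (\ref{eqn:denominator}) we obtain
\[
p(U\mid x_{n_k})\le\exp\Big(\frac{(B+1)k}{\epsilon_k}-\frac1{2\epsilon_k^2}\Big)\longrightarrow0.
\]
This proves Theorem~\ref{thm:doob}.

\emph{Effectivity}. Under the hypotheses of Theorem~\ref{thm:effdoob}, the $a_{k,l}$ are uniformly computable. We take the $O_m$ from a Schnorr test, made decreasing by passing to $\bigcup_{i>m}O_i$. Then $g_l$ can be computed from $m(l)$. By computable compactness we can compute $r_q$, together with a finite cover of $\Omega$ by balls of radius $r_q/2$. These balls have positive left-c.e.\ measure, and each ball of radius $r_q$ contains one of them. So we can compute $m(q)$. Hence the model (\ref{eqn:model}) is computable, which proves Theorem~\ref{thm:effdoob}.\qed

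\section{Constraints on inconsistency in the infinite simplex}\label{sec:thin}

In \S\S\ref{sec:thin}--\ref{sec:tails} we work in Freedman's model. Let $\mathbb{S}_K$ be the face of $\Sinf$ consisting of the distributions on $\{0,\ldots,K\}$. The posterior depends on a string only through its \emph{count vector} $c$, where $c(i)$ is the number of occurrences of $i$. We write $c(R)=\sum_{i\in R}c(i)$ and $|c|=c(\N)$, and we let $K(c)$ be the largest $i$ with $c(i)>0$. The likelihood is $\theta^c=\prod_i\theta(i)^{c(i)}$. Its maximum over $\theta$ is $L(c)=(c/|c|)^c$, and $\mu(c)=\int\theta^c\,dp(\theta)$.

Let $c_n$ be the count vector of $x_n$. Almost surely $c_n/n\to\theta$, and $K(c_n)\to\infty$ if $\theta$ has infinite support. Since the coordinates of $\theta$ sum to $1$, the posteriors converge to $\delta_\theta$ as soon as, for each $i$ with $\theta(i)>0$, the posterior law of the $i$-th coordinate converges to the point mass at $\theta(i)$.

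\begin{prop}[Uniform concentration on a face]\label{prop:uniform}
Let $n=|c|$.
\begin{enumerate}[leftmargin=*]
\item If $\mu(c)>0$, the posterior probability of $\{\theta':\|\theta'-c/n\|>\delta\}$ is at most $e^{-n\delta^2/2}L(c)/\mu(c)$.
\item If the support of $p$ contains $\mathbb{S}_K$ and $\epsilon>0$, there is $\gamma>0$ such that $\mu(c)\ge\gamma e^{-n\epsilon}L(c)$ whenever $K(c)\le K$. One can compute $\gamma$ from $p$, $K$, and $\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), Pinsker's inequality gives $(\theta')^c\le L(c)\exp(-n\|\theta'-c/n\|^2/2)$.

For (2), let $u\in\mathbb{S}_K$ be the mixture of $c/n$, with weight $e^{-\epsilon}$, and the uniform distribution on $\{0,\ldots,K\}$. Let $r=(1-e^{-\epsilon})/(K+1)$. Every $\theta'\in B(u,r)$ has $\theta'\ge e^{-\epsilon}c/n$ coordinatewise, and so $(\theta')^c\ge e^{-n\epsilon}L(c)$. Cover $\mathbb{S}_K$ by finitely many balls of radius $r/2$ with rational centers in $\mathbb{S}_K$, and let $\gamma$ be a positive lower bound for their measures.
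\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}(1)]
Apply Proposition~\ref{prop:uniform} with $\epsilon=\delta^2/4$. For fixed $K$ and arbitrary $\delta$, it shows that finitely supported parameters are consistent. With $\delta=1/K$, it provides for each $K\ge1$ an $n_K$, computable from $p$, such that
\begin{equation}\label{eqn:accurate}
p\big(\{\theta':\|\theta'-c/|c|\,\|>1/K\}\mid c\big)\le1/K
\end{equation}
whenever $K(c)=K$ and $|c|>n_K$. Put $h(0)=1$ and $h(K)=2^{-K}/n_K$. If $\theta\in T_h$, the probability that $K$ occurs among the first $n_K$ observations is $O(2^{-K})$. If $\theta$ also has infinite support, then by Borel--Cantelli, almost surely $n>n_{K(c_n)}$ for all large $n$. So $\theta$ is consistent by (\ref{eqn:accurate}).
\end{proof}

The next proposition is not needed later. It shows that for a prior of full support on $\Sinf$, the set $\Inc(p)$ is never countable and non-empty. Let $\theta^{i,s}$ be the result of multiplying $\theta(i)$ by $s>0$ and renormalizing.

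\begin{prop}[Inconsistency spreads along segments]\label{prop:segment}
If $\theta\in\Inc(p)$, there are $i$ with $\theta(i)>0$ and a non-degenerate interval $J$ with endpoint $1$ such that $\theta^{i,s}\in\Inc(p)$ for all $s\in J$.
\end{prop}

\begin{proof}
Suppose not, and fix $i$ with $\theta(i)>0$. Then there are $s<1<s'$ arbitrarily near $1$ such that $\theta^{i,s}$ and $\theta^{i,s'}$ are consistent. Generate each symbol $j\ne i$ by an independent Poisson process of rate $\theta(j)$, and generate $i$ by three nested Poisson processes of rates $s\theta(i)$, $\theta(i)$, and $s'\theta(i)$. This couples i.i.d.\ samples from $\theta^{i,s}$, $\theta$, and $\theta^{i,s'}$ so that, at each time, their count vectors agree off $i$ and are ordered at $i$.

Increasing $c(i)$ reweights the posterior by an increasing function of the $i$-th coordinate, and so it stochastically increases the posterior law of that coordinate. Hence, under $\theta$, this law lies between two laws which converge to the point masses at $\theta^{i,s}(i)$ and $\theta^{i,s'}(i)$. Letting $s,s'\to1$, we see that it converges to the point mass at $\theta(i)$. As $i$ was arbitrary, $\theta$ is consistent, a contradiction.
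\end{proof}

\section{Priors from decision procedures}\label{sec:procedures}

Given a set $\CC$ of count vectors, we now build a prior which is misled by the members of $\CC$, and which is misled only by data that agree with a member of $\CC$ apart from the largest counts. Write $c\wedge v$ for the vector with entries $\min(c(i),v)$.

\begin{prop}[Prescribing the misleading data]\label{prop:implement}
Let $\CC$ be a set of count vectors such that each $\CC_K=\{c\in\CC:K(c)=K\}$ is finite. There is a prior $p$ of full support such that, for each infinitely supported $\theta$ and $P_\theta$-almost every $x$:
\begin{enumerate}[leftmargin=*]
\item If $c_n\in\CC$ for infinitely many $n$, then the posteriors do not converge to $\delta_\theta$.
\item If the posteriors do not converge to $\delta_\theta$, then there is $i_0$ with $\theta(i_0)>0$ such that, for infinitely many $n$, some $c'\in\CC$ satisfies $c'\wedge v=c_n\wedge v$ with $v=c_n(i_0)$.
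\end{enumerate}
The prior can be computed uniformly from the sequence of finite lists $\CC_K$.
\end{prop}

\begin{proof}
The prior will be proportional to $\sum_{K\ge1}w_Kp_K$, where $p_K$ is a probability measure on $\mathbb{S}_K$ and $\sum_Kw_K\le1$. Put $w_1=1/2$. Suppose that $w_K$ has been chosen. We construct $p_K$ and then $w_{K+1}$.

\emph{The procedure}. On input $c\in\N^{K+1}$, proceed in rounds $v=0,1,\ldots$, deleting coordinates along the way. At the start of round $v$, halt unless $c\wedge v=c'\wedge v$ for some $c'\in\CC_K$. Otherwise go through the surviving coordinates $i$ in increasing order, ask whether $c(i)\le v$, and delete $i$ if the answer is yes. Halt at once when only one coordinate survives.

A coordinate $i$ can be deleted only in round $c(i)$, and the answers before round $v$ determine $c\wedge v$. So the course of the procedure depends only on the answers. If $M$ bounds the entries of the members of $\CC_K$, then all questions have $v\le M$, and at most $S=(K+1)(M+1)$ questions are asked. Hence there are finitely many possible \emph{runs} $\lambda$. Let $Y_\lambda$ be the set of coordinates deleted in $\lambda$, let $R_\lambda\ne\emptyset$ be the set of survivors, and let $\lambda(c)$ be the run on input $c$.

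\emph{Scores}. Suppose that $i\in Y_\lambda$ is deleted by the $s$-th question of $\lambda$. Let $v_\lambda(i)$ be the round of that question, and let $e_\lambda(i)=(4M+5)^{S-s}\ge1$. Define
\[
\score_\lambda(c)=\sum_{i\in Y_\lambda}e_\lambda(i)\big(v_\lambda(i)+\tfrac12-c(i)\big).
\]
All the terms of $\score_{\lambda(c)}(c)$ are positive. Suppose that $\lambda$ first differs from $\lambda(c)$ in its answer to the $s$-th question, and put $W=(4M+5)^{S-s}$. The terms from earlier questions agree. The $s$-th question favors $\lambda(c)$ by at least $W/2$, since a true yes contributes at least $W/2$, a false yes at most $-W/2$, and a no contributes nothing. The later questions contribute at most $(M+1)W/(4M+4)=W/4$ to $\score_\lambda(c)$. So $\score_{\lambda(c)}(c)-\score_\lambda(c)\ge1/4$.

We also have $\score_\lambda(c)\le B-c(Y_\lambda)$, where $B=\max_\lambda\score_\lambda(0)$. Combining the two bounds, with $\kappa=1/(4B+9)$, we get
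\begin{equation}\label{eqn:gap}
\score_{\lambda(c)}(c)-\score_\lambda(c)\ge\kappa\big(2+c(Y_\lambda)\big)\quad\text{for all }\lambda\ne\lambda(c).
\end{equation}

\emph{The measure $p_K$}. Let $\Lambda$ be a large integer, and put $z=1-(K+1)e^{-\Lambda}$. For each run $\lambda$, define a probability measure $p_\lambda$ on $\mathbb{S}_K$ as follows. Each coordinate $i\in Y_\lambda$ has the fixed value $\exp(-\Lambda e_\lambda(i))$. The remaining mass $z_\lambda\in[z,1]$ is divided among the coordinates in $R_\lambda$ according to the Dirichlet distribution with parameters $(2^{-i})_{i\in R_\lambda}$. Let $p_K$ be the mixture of the $p_\lambda$ with weights proportional to $\exp(\Lambda\score_\lambda(0))$. On an input whose entries all exceed $M$, nothing is deleted. Hence $p_K$ has support $\mathbb{S}_K$.

Let $c\in\N^{K+1}$ and $n=|c|$. Write $\alpha_R=\sum_{i\in R}2^{-i}$, and let $(\alpha)_m$ be the rising factorial. Then
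\begin{equation}\label{eqn:leaf}
e^{\Lambda\score_\lambda(0)}\int\theta^c\,dp_\lambda(\theta)=e^{\Lambda\score_\lambda(c)}z_\lambda^{c(R_\lambda)}I_{R_\lambda}(c),
\qquad I_R(c):=\frac{\prod_{i\in R}(2^{-i})_{c(i)}}{(\alpha_R)_{c(R)}}.
\end{equation}
Drop the subscript on $I_R$ and $\alpha_R$ when $R=\{0,\ldots,K\}$. If $Y$ is the complement of a non-empty $R$, then
\[
\frac{I_R(c)}{I(c)}=\frac{(\alpha)_{c(R)}}{(\alpha_R)_{c(R)}}\cdot\frac{(\alpha+c(R))_{c(Y)}}{\prod_{i\in Y}(2^{-i})_{c(i)}}.
\]
Both factors are at least $1$. Since $2^{-K}\le\alpha_R\le\alpha\le2$, the first is at most $(\alpha_R+2)_{c(R)}/(\alpha_R)_{c(R)}\le2^K(n+3)^2$, and the second is at most $(2^K(n+3))^{c(Y)}$. Thus
\begin{equation}\label{eqn:dirichlet}
I(c)\le I_R(c)\le\big(2^K(n+3)\big)^{2+c(Y)}I(c).
\end{equation}

\emph{The choice of $\Lambda$}. We require that $z\ge1-1/(2K)$, that $\Lambda^2\ge|c|$ for all $c\in\CC_K$, and that $\exp(-\Lambda^2/(4K^2))\le1/K$. There are two further requirements.
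\begin{itemize}[leftmargin=*]
\item Let $n\le\Lambda^2$. By (\ref{eqn:gap})--(\ref{eqn:dirichlet}), the posterior odds under $p_K$ of a run $\lambda\ne\lambda(c)$ against $\lambda(c)$ are at most
\[
z^{-\Lambda^2}\big(e^{-\kappa\Lambda}2^K(\Lambda^2+3)\big)^{2+c(Y_\lambda)}.
\]
This tends to $0$ as $\Lambda\to\infty$, uniformly in $c$. We take $\Lambda$ so large that these bounds sum over $\lambda$ to at most $1/K$.
\item Let $n>\Lambda^2$, and let $\ell$ be the number of runs. Apply Proposition~\ref{prop:uniform}(2) to the Dirichlet distribution on $\mathbb{S}_K$, with $\epsilon=1/(8K^2)$. Keeping only the run $\lambda(c)$, we get
\[
w_K\int\theta^c\,dp_K\ge w_K\ell^{-1}e^{-B\Lambda}z^nI(c)\ge w_K\ell^{-1}e^{-B\Lambda}z^n\gamma e^{-n/(8K^2)}L(c).
\]
None of $w_K,\ell,B,\gamma$ depends on $\Lambda$. We take $\Lambda$ so large that the right side is at least $e^{-n/(4K^2)}L(c)$ for all $n>\Lambda^2$.
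\end{itemize}
Finally, let $\nu_K\le1$ be a positive rational lower bound for the finitely many numbers $\int\theta^c\,dp_K$ with $c\in\N^{K+1}$ and $|c|\le\Lambda^2$. Put $w_{K+1}=w_K\nu_K/(2K)$. Then $\sum_{K'>K}w_{K'}\le w_K\nu_K/K$.

This defines $p$. It has full support, since $\bigcup_K\mathbb{S}_K$ is dense. All of the choices are effective and $w_K\le2^{-K}$, so $p$ is computable from the lists $\CC_K$.

\emph{The posteriors}. Suppose that $K(c)=K\ge1$, and let $\Lambda$ be the value chosen for $K$. If $|c|>\Lambda^2$, then $\mu(c)\ge e^{-|c|/(4K^2)}L(c)$, and so (\ref{eqn:accurate}) holds by Proposition~\ref{prop:uniform}(1). Suppose instead that $|c|\le\Lambda^2$. The components $p_{K'}$ with $K'<K$ have likelihood zero, and those with $K'>K$ have total posterior weight at most $1/K$. So the single component $p_{\lambda(c)}$ has posterior weight at least $1-2/K$.

Now fix $x$ with $c_n/n\to\theta$ and $K(c_n)\to\infty$. For (1), note that on an input $c\in\CC_K$ the procedure goes on until one coordinate is left. So $p_{\lambda(c)}$ is the point mass at a distribution with a coordinate of size at least $1-1/(2K)$. As $K\to\infty$, such distributions stay at a positive distance from $\theta$, since $\max_i\theta(i)<1$.

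For (2), suppose that there is no such $i_0$. A coordinate $i$ is deleted on input $c_n$ only if the test at the start of round $c_n(i)$ is passed. So each $i$ with $\theta(i)>0$ belongs to $R=R_{\lambda(c_n)}$ for all large $n$, and therefore $c_n(R)/n\to1$. Under the posterior of $p_{\lambda(c_n)}$, the coordinates in $R$ are $z_{\lambda(c_n)}$ times a Dirichlet vector with parameters $2^{-i}+c_n(i)$. For each $i$ with $\theta(i)>0$, the mean of the $i$-th coordinate thus tends to $\theta(i)$, and its variance tends to $0$. Together with (\ref{eqn:accurate}) at the times when $n>\Lambda^2$, this shows that the posteriors converge to $\delta_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}(2)]
Choose strictly increasing positive integers $n_k\ge k/h(k)$, computably if $h$ is computable. Apply Proposition~\ref{prop:implement} to $\CC=\{c:|c|\le n_{K(c)}\}$. If $\theta\notin T_h$, then $\theta(k)\ge h(k)$ for infinitely many $k$. Each such $k$ occurs among the first $n_k$ observations with probability at least $1-e^{-k}$, and when it does, $c_{n_k}\in\CC$. So $\theta$ is inconsistent.
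\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:high}]
The first claim is immediate from Theorem~\ref{thm:thin}. For the second we use Martin's theorem that an oracle is high iff it computes a function which eventually dominates every computable function \cite{Martin}. Given such a function $f\ge1$, take $\theta(i)$ proportional to $2^{-i}/f(i)$. Conversely, given $\theta$ and $k$, search for $i>k$ with $\theta(i)>0$, and let $f(k)$ be an integer above $1/\theta(i)$. If $g\ge1$ is computable and increasing, then $\theta(i)=O\big(1/((i+1)g(i))\big)$, and so $f(k)\ge g(k)$ for all large $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tails}}\label{sec:tails}

Assume (1). Then $C$ is invariant under $\asymp$. Its complement is the projection of $\{(\theta,\theta'):\theta\asymp\theta',\ \theta'\in\Inc(p)\}$. By Proposition~\ref{prop:necessary} this projection is analytic, and it is $\Sigma^1_1$ if $p$ is computable. Since $T_h$ is invariant under $\asymp$, Theorem~\ref{thm:thin}(1) gives the rest of (2), in both its classical and effective forms.

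Now assume (2), and put $A=\Sinf\setminus C$. It suffices to find a prior of full support such that $\Inc(p)$ is contained in $A$ and meets every $\asymp$-class in $A$. The idea is that doubling some coordinates of a parameter does not change its tail order, while the sizes of the doubled coordinates can carry a bound on a witness for membership in $A$. We let $\CC$ consist of the data which exhibit part of such a bound.

\emph{Profiles}. A \emph{profile} is a function $\beta:\N\to\N\cup\{\infty\}$ which takes each finite value only finitely often. It stands for the sequence $2^{-\beta}$, where $2^{-\infty}=0$. Its domain is $\dom\beta=\{i:\beta(i)<\infty\}$. Let $\code(\beta)\in\N^{\N}$ be the sequence whose $j$-th entry is the canonical index of the finite set $\beta^{-1}\{2j-1,2j\}$. The code determines the tail order of $2^{-\beta}$.

The codes of the profiles $\beta$ such that $2^{-\beta}\asymp\theta$ for some $\theta\in A$ form an analytic set. So there is a tree $\TT$ on $\N\times\N$ (see \cite[\S25]{Kechris}) such that, for every profile $\beta$,
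\begin{equation}\label{eqn:tree}
\exists\theta\in A\ \ 2^{-\beta}\asymp\theta\quad\Longleftrightarrow\quad\exists w\in\N^{\N}\ \ (\code(\beta),w)\in[\TT].
\end{equation}

\begin{defn}[Templates]\label{defn:template}
Let $\tau$ be a profile with finite domain, and let $o_0<\cdots<o_{m-1}$ be its odd values. We call $\tau$ a \emph{template of depth} $D$ if:
\begin{enumerate}[leftmargin=*]
\item The largest finite value of $\tau$ is $D$, and $D$ is odd.
\item One has $2^{-\tau(i)}\ge h(i)$ whenever $\tau(i)$ is odd.
\item There is $w\in\N^m$ such that $w(j)\le o_j$ for all $j<m$ and $(\code(\tau){\upharpoonright}m,w)\in\TT$.
\end{enumerate}
A count vector $c$ \emph{matches} this template if
\[
\big|c(i)-16^D2^{-\tau(i)}\big|\le\tfrac1{20}8^D\ \text{ for }i\in\dom\tau,\qquad c(i)\le\tfrac35\,8^D\ \text{ for }i\notin\dom\tau.
\]
\end{defn}

For a profile $\beta$, let $\beta|_D$ be the result of replacing all values above $D$ by $\infty$. If $\beta|_D$ has $m$ odd values, then $D\ge2m-1$, and so the codes of $\beta$ and $\beta|_D$ agree in their first $m$ entries.

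Let $\CC$ be the set of count vectors which match some template. If $c$ matches $\tau$ and $K(c)=K$, then $\dom\tau\subseteq\{0,\ldots,K\}$. Condition (2) then bounds $D$ in terms of $K$, and the entries of $c$ are at most $2\cdot16^D$. So each $\CC_K$ is finite. Let $p$ be the prior given by Proposition~\ref{prop:implement}.

In the effective case we may take $\TT$ to be computable, and $h$ to be a computable sequence of rationals. Then the lists $\CC_K$ can be computed, and $p$ is computable. So the next two propositions complete the proof of Theorem~\ref{thm:tails}.

\begin{prop}[Each tail order in $A$ contains an inconsistent parameter]
For each $\theta\in A$ there is $u\in\Inc(p)$ with $u\asymp\theta$.
\end{prop}

\begin{proof}
Choose a profile $\beta_0$ whose domain is the support of $\theta$, whose finite values are even, and which satisfies $\theta/16\le2^{-\beta_0}\le\theta/4$. Let $w$ be a witness for $\beta_0$ in (\ref{eqn:tree}). Since $\theta\notin T_h$, there are infinitely many $i$ with $2^{-\beta_0(i)}\ge h(i)$. Among them choose $k_0,k_1,\ldots$ such that $\beta_0(k_j)$ is strictly increasing and $\beta_0(k_j)>w(j)$.

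Let $\beta$ be the result of subtracting $1$ from $\beta_0$ at each $k_j$. Then $\code(\beta)=\code(\beta_0)$, and $\beta|_D$ is a template for each odd value $D$ of $\beta$. Put $Z=\sum_i2^{-\beta(i)}\le1/2$ and $u=2^{-\beta}/Z$. Then $u\asymp\theta$.

Let $D\ge3$ be an odd value of $\beta$, and let $n=\lceil16^DZ\rceil\le16^D$. Then $|nu(i)-16^D2^{-\beta(i)}|\le1\le8^D/40$ for all $i$. Also $\E_u\sum_i(c_n(i)-nu(i))^2\le n$. So, with $P_u$-probability at least $1-1600\cdot4^{-D}$, we have $|c_n(i)-nu(i)|\le8^D/40$ for all $i$. On this event $c_n$ matches $\beta|_D$, because $16^D2^{-\beta(i)}\le8^D/2$ outside the domain of $\beta|_D$. By Borel--Cantelli and Proposition~\ref{prop:implement}(1), $u$ is inconsistent.
\end{proof}

\begin{prop}[There is no other inconsistency]
One has $\Inc(p)\subseteq A$.
\end{prop}

\begin{proof}
Let $\theta\in\Inc(p)$. It has infinite support by Theorem~\ref{thm:thin}(1). The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} says that the empirical distribution function of $n$ observations is uniformly within $t$ of the true one, except with probability at most $2e^{-2nt^2}$. Hence almost surely
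\begin{equation}\label{eqn:noise}
\sup_i|c_n(i)-n\theta(i)|\le n^{2/3}\quad\text{for all large }n.
\end{equation}
By Proposition~\ref{prop:implement}(2), we can fix a sample satisfying (\ref{eqn:noise}), an $i_0$ with $\theta(i_0)>0$, and an infinite set $J$ with the following property. For each $n\in J$ there is $c_n'$, matching a template $\tau_n$ of depth $D_n$, such that $c_n'\wedge c_n(i_0)=c_n\wedge c_n(i_0)$. From now on $n$ ranges over $J$, which we thin out as needed. We show that the $\tau_n$ can be assembled into a single profile.

\emph{The templates approximate $\theta$ off a finite set}. Let $F=\{i:\theta(i)\ge\theta(i_0)/2\}$. For large $n$, (\ref{eqn:noise}) gives $c_n(i)<c_n(i_0)$ for all $i\notin F$, and it gives
\begin{equation}\label{eqn:head}
c_n'(i)=c_n(i)\ \text{ for }i\notin F,\qquad c_n'(i)\ge n\theta(i_0)/3\ \text{ for }i\in F.
\end{equation}
Since $c_n'(i_0)\le2\cdot16^{D_n}$, we have $n=O(16^{D_n})$. So $D_n\to\infty$ and $n^{2/3}=o(8^{D_n})$. Put $s_n=16^{D_n}/n$. After discarding finitely many $n$, the matching conditions and (\ref{eqn:noise}) yield
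\begin{align}
\tfrac9{10}s_n\le\theta(i)2^{\tau_n(i)}&\le\tfrac{11}{10}s_n&&\text{for }i\in\dom\tau_n\setminus F,\label{eqn:in}\\
\theta(i)2^{D_n}&\le\tfrac23s_n&&\text{for }i\notin\dom\tau_n\cup F.\label{eqn:out}
\end{align}

Choose $k_n$ with $\tau_n(k_n)=D_n$. By Definition~\ref{defn:template}(2), $h(k_n)\to0$. So $k_n\to\infty$, and we may assume that $k_n\notin F$. Then (\ref{eqn:in}) shows that $\theta(k_n)>0$ and that $s_n2^{-D_n}\to0$. By (\ref{eqn:out}), each $i\notin F$ with $\theta(i)>0$ lies in $\dom\tau_n$ for all large $n$. Fix one such $i_1$, and assume that it lies in every $\dom\tau_n$. Since $\log_2(11/9)<1/2$, it follows from (\ref{eqn:in}) that
\begin{equation}\label{eqn:shift}
\tau_n(i)=\tau_n(i_1)+r(i)\quad\text{for }i\in\dom\tau_n\setminus F,
\end{equation}
where $r(i)$ is the integer nearest to $\log_2(\theta(i_1)/\theta(i))$.

\emph{The templates can be made compatible}. Thin $J$ so that $\tau_n(i_1)$ has constant parity. Fix $n_0\in J$ and put $k=k_{n_0}$. For large $n$ we have $k\in\dom\tau_n$, and by (\ref{eqn:shift}) the value $\tau_n(k)$ has the same parity as $\tau_{n_0}(k)$, which is odd. Hence $\tau_n(k)\le\log_2(1/h(k))$, and so $\tau_n(i_1)$ is bounded. Thin $J$ so that it is constant.

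By (\ref{eqn:in}), $s_n$ is now bounded. For $i\in F$, (\ref{eqn:head}) and the matching conditions give
\[
\frac{\theta(i_0)}{3s_n}\le\frac{c_n'(i)}{16^{D_n}}\le2^{-\tau_n(i)}+2^{-D_n}.
\]
So $\tau_n(i)$ is finite and bounded for large $n$. Thin $J$ once more so that it is finite and constant for each $i\in F$.

By (\ref{eqn:shift}), any two of the $\tau_n$ now agree wherever both are finite. Their domains have the support of $\theta$ as their union. Let $\beta$ be their common extension to this set, with value $\infty$ elsewhere. By (\ref{eqn:in}),
\begin{equation}\label{eqn:equiv}
\tfrac9{11}\,\theta(i_1)2^{\beta(i_1)}\le\theta(i)2^{\beta(i)}\le\tfrac{11}9\,\theta(i_1)2^{\beta(i_1)}\quad\text{for }i\in\dom\beta\setminus F.
\end{equation}
Hence $2^{-\beta}\asymp\theta$, and in particular $\beta$ is a profile.

\emph{The witness}. We claim that $\tau_n=\beta|_{D_n}$. Let $i\in\dom\beta\setminus\dom\tau_n$. Then $i\notin F$, and (\ref{eqn:equiv}), (\ref{eqn:in}), and (\ref{eqn:out}) give
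\[
\theta(i)2^{\beta(i)}\ge\tfrac{81}{110}s_n>\tfrac23s_n\ge\theta(i)2^{D_n}.
\]
So $\beta(i)>D_n$, as claimed. Therefore $\beta$ has infinitely many odd values $o_0<o_1<\cdots$. By Definition~\ref{defn:template}(3), for arbitrarily large $m$ there is $w\in\N^m$ with $w(j)\le o_j$ for all $j<m$ and $(\code(\beta){\upharpoonright}m,w)\in\TT$. By K\"onig's Lemma, there is $w\in\N^{\N}$ with $(\code(\beta),w)\in[\TT]$. By (\ref{eqn:tree}) and the invariance of $A$, we conclude that $\theta\in A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
An everywhere consistent prior has full support. Condition (\ref{eqn:pi03}) is Borel in $(p,\theta)$, and it is arithmetical in $\theta$ and an index for a computable prior of full support. The set of such indices is arithmetical. Quantifying over $\theta$ gives the two upper bounds.

For hardness, let $h(i)=2^{-i}$, and let $\TT_0$ be a computable tree satisfying (\ref{eqn:tree}) for the non-empty set $A_0=\Sinf\setminus T_h$. Given a tree $R$ on $\N$, let $\TT_R$ consist of the pairs $(\sigma,\langle w,w'\rangle)$ with $(\sigma,w)\in\TT_0$ and $w'\in R$, where $w$ and $w'$ have the same length and are paired entry by entry. Then $\TT_R$ satisfies (\ref{eqn:tree}) with $A=A_0$ if $R$ is ill-founded, and with $A=\emptyset$ otherwise.

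So the prior built from $\TT_R$ is everywhere consistent iff $R$ is well-founded. This prior is computable uniformly from $R$, and in particular it depends continuously on $R$. Well-foundedness is complete coanalytic, and it is $\Pi^1_1$-complete for computable trees.
\end{proof}

\section{Real-valued observations}\label{sec:real}

We close by proving Theorem~\ref{thm:real}. Give $\mathcal{P}(\R)$ the L\'evy metric, which is bounded by the uniform distance between distribution functions.

For a regular prior, the function $\Delta(\theta,\sigma)$ of \S\ref{sec:gds} is $1$-Lipschitz in $\theta$ and continuous in $\sigma\in\R^{(n)}$. A sample from a continuous distribution almost surely has no ties. So, by the Portmanteau Theorem, each $F_{m,m'}$ is continuous on the space of continuous distributions. Necessity now follows from (\ref{eqn:pi03}).

Conversely, let $N$ be a $G_{\delta\sigma}$ subset of $\mathcal{P}(\R)$ such that $C$ consists of the continuous distributions outside $N$. With $f_k$ and $j(k)$ from Proposition~\ref{prop:types}, put $u_k=f_k/(j(k)+1)$. Then $u_k(\theta)\to0$ iff $\theta\notin N$. Let $k(n)$ be non-decreasing, take every positive value, and grow so slowly that $u_{k(n)}$ is $n^{1/4}$-Lipschitz for all large $n$. For $y\in\R^n$ with empirical distribution $\widehat y$, put $t_n(y)=u_{k(n)}(\widehat y)$. This function is symmetric and continuous. By the Dvoretzky--Kiefer--Wolfowitz inequality, $\widehat{x_n}$ is almost surely eventually within $n^{-1/3}$ of $\theta$. Hence almost surely
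\begin{equation}\label{eqn:tn}
t_n(x_n)\to0\quad\Longleftrightarrow\quad\theta\notin N.
\end{equation}

Let $\gamma$ be the standard normal law and $\Phi$ its distribution function. For $y\in\R^k$ and $t\in[0,1]$, let $\theta_{y,t}$ be the distribution which puts a weight $W_i(y,t)$ proportional to $1+t\Phi(y(i))$ on each $y(i)$. Then $1/(2k)\le W_i\le2/k$. The prior is the law of $\theta_{y,t}$ in the following experiment. Draw $k\ge1$ with probability $w_k$ proportional to $e^{-k^3}$. Draw $y$ from $\gamma^k$. Put $t=0$ with probability $4^{-k}$, and put $t=t_k(y)$ otherwise. The prior has full support, because empirical distributions are dense.

By symmetry, the joint law of the first $n$ observations $\sigma$ and the parameter, restricted to $\sigma\in\R^{(n)}$, is $\gamma^n(d\sigma)\,\nu_\sigma(d\theta)$, where
\[
\nu_\sigma=\sum_{k\ge n}w_k\frac{k!}{(k-n)!}\int\E\Big[\prod_{i<n}W_i(y,t)\cdot\delta_{\theta_{y,t}}\Big]\,d\gamma^{k-n}(z).
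\]
Here $y=\sigma^\frown z$, and the expectation is over the choice of $t$. The $k$-th term is weakly continuous in $\sigma$ and has mass in $(0,2^nw_k]$. So the prior is regular, and its posterior is the normalization of $\nu_\sigma$.

In the term $k=n$, the choice $t=t_n(\sigma)$ has mass at least $\frac34w_n\,n!\,(2n)^{-n}$. The choice $t=0$ has mass $4^{-n}w_n\,n!\,n^{-n}$, and the terms with $k>n$ have total mass at most $2^n\sum_{k>n}w_k$. Since $n!\ge(n/e)^n$, the last two quantities are negligible in comparison with the first as $n\to\infty$. Thus the posterior probability of the single point $\theta_{\sigma,t_n(\sigma)}$ tends to $1$, uniformly in $\sigma\in\R^{(n)}$.

Let $\theta$ be continuous, and abbreviate $t_n(x_n)$ as $t_n$. By the previous paragraph, $\theta$ is consistent iff $\theta_{x_n,t_n}\to\theta$ almost surely. If $\theta\notin N$, this follows from (\ref{eqn:tn}), since $\theta_{x_n,t_n}$ is within $t_n$ of $\widehat{x_n}$ in total variation. If $\theta\in N$, consider
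\[
\int\Phi\,d\theta_{x_n,t_n}-\int\Phi\,d\widehat{x_n}=\frac{t_n\operatorname{Var}_{\widehat{x_n}}(\Phi)}{1+t_n\int\Phi\,d\widehat{x_n}}.
\]
The variance tends almost surely to $\operatorname{Var}_\theta(\Phi)>0$. By (\ref{eqn:tn}) the right side does not tend to $0$, and so $\theta$ is inconsistent.\qed

\end{document}
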